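\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\apart}{\mathbin{\#}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cert}{\vartriangleleft}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Constructive Pontryagin duality]{Locale theory and constructive
mathematics: Pontryagin duality and the Bohr compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove Pontryagin duality for all locally compact localic abelian groups,
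  without excluded middle and without choice. The groups need not be
  Hausdorff, overt or separable, and no Haar measure is used. The duality
  exchanges proper and open homomorphisms, and hence overt and Hausdorff
  groups. It yields a Bohr compactification of the real line, in which,
  however, the line cannot be proved to be dense.
\end{abstract}
\maketitle

\section{Introduction}

In Bishop's analysis the Gelfand representation theorem leads up to Pontryagin
duality, which is obtained for locally compact metric groups by means of Haar
measure and dependent choice~\cite[Ch.~8]{BB}. Gelfand duality has since been
freed from points, metrics and choice~\cite{CS}\cite{BM}\cite{Henry}. Here we
do the same for Pontryagin duality. We prove that the dual of \emph{every}
locally compact localic abelian group is locally compact, and that the group
is canonically isomorphic to its double dual. The group may fail to be
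Hausdorff or overt, and it may have no Haar measure. We also prove that a
homomorphism is proper exactly when its dual is open. So a group is overt
exactly when its dual is Hausdorff, and compact Hausdorff groups are dual to
arbitrary discrete groups. This lets us answer the question about the Bohr
compactification with which Coquand and Spitters end~\cite{CS}. The real line
has a universal homomorphism to a compact Hausdorff abelian group, but density
of the line would imply that $a \leq 0$ or $a \geq 0$ for every real $a$.

We begin by recalling how statements about locally compact locales descend
from a Boolean extension. We then construct characters from approximate
characters by elementary Fourier analysis. These two tools are combined to
prove the duality theorem. After that we study compactness and overtness, and
compare the results with those known for bundles of groups. The Bohr
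compactification comes last.

All the theorems are proved in the internal logic of an arbitrary topos with a
natural numbers object. No form of choice is used. Excluded middle appears
only inside Boolean extensions, which are themselves built constructively. We
do use power sets. `Finite' means finitely enumerated, and groups are abelian
unless we say otherwise.

\section{Locally compact locales}

\subsection{General definitions}

We write $\Op(X)$ for the frame of a locale $X$, and $U \ll V$ if every
directed family covering $V$ has a member above $U$. The locale is
\emph{locally compact} if each open $V$ is the join of the $U \ll V$. For such
locales $U \ll U'$ and $V \ll V'$ imply $U \times V \ll U' \times V'$.

\begin{definition}
  A map $f$ of locales is \emph{open} if $f^{-1}$ has a left adjoint $f_!$
  with $f_!(U \wedge f^{-1}V) = f_!U \wedge V$. It is \emph{proper} if the
  right adjoint $f_*$ preserves directed joins and $f_*(U \vee f^{-1}V) = f_*U
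  \vee V$. A locale $X$ is \emph{overt} if $X \to 1$ is open, \emph{compact}
  if $X \to 1$ is proper, and \emph{Hausdorff} if its diagonal is closed.
\end{definition}

We use the following facts from~\cite{JT}\cite{Ver91}\cite{Ver94}. Open and
proper maps are stable under pullback, and $f_!$ commutes with pullback. An
embedding is proper if and only if it is closed. A locale is discrete if and
only if it is overt and has an open diagonal. A compact Hausdorff locale is
regular, and so locally compact. It is immediate from the definition that
$f^{-1}$ preserves $\ll$ when $f$ is proper.

The localic circle $\T = \R/\Z$ is compact, Hausdorff and overt. We write
$|t|$ for the distance from $t \in \T$ to $0$, and $s \apart t$ for $|s-t|>0$.

\subsection{Extensions}

We call the topos in which we work the \emph{ground}. An \emph{extension} is
the topos of sheaves on a locale $Y$. Sets, locales and maps of the ground are
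pulled back to an extension and keep their names. A \emph{ground open} of $X$
is an element of the pullback of the set $\Op(X)$. It determines an open of
$X$ in the extension, and all opens there are unions of ground opens.

The following convention is in force throughout. Between ground opens, the
symbols $\leq$ and $\ll$, and the symbols $\vdash$, $\Vdash$, $\cert$
introduced later, denote the \emph{pullbacks of the relations defined in the
ground}. The symbol $\subseteq$ denotes inclusion in the extension. Thus $U
\leq V$ implies $U \subseteq V$, but not conversely. Pullback preserves
geometric logic, and reflects it if $Y \to 1$ is a surjection. Ground data in
an extension are locally constant, so we may apply to them whatever has been
proved in the ground.

The next proposition is due to Hyland~\cite{Hyland}; see~\cite{Vickers} for
the description by ideals. We write $\Sier$ for the Sierpi\'nski locale.

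\begin{proposition}\label{prop:hyland}
  Let $X$ be locally compact. Then all exponentials $Z^X$ exist and commute
  with extensions. In an extension $X$ is locally compact, and its opens $W$
  correspond to the ideals of the pullback of $(\Op(X),\ll)$, a ground open
  $V$ corresponding to $\{U : U \ll V\}$. These opens are the points of
  $\Sier^X$. Write $U \Subset W$ if $U$ is in the ideal of $W$. Then the
  conditions $U \Subset W$, for $U \in \Op(X)$, define a base of $\Sier^X$.
\end{proposition}

Here an ideal is a directed lower set for $\ll$. Consequently $W$ is the
directed union of the $U \Subset W$, and each of these is way below $W$ in the
extension. If $U \Subset W$, then $U \ll V \Subset W$ for some $V$.
Conversely, $U \ll V \subseteq W$ implies $U \Subset W$. If $W$ is a directed
union and $U \Subset W$, then $U \Subset W'$ for a member $W'$ of the union.
In particular, for ground opens,
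\begin{equation}\label{eq:reflect}
  U \ll U' \subseteq V \quad\text{implies}\quad U \ll V.
\end{equation}
This rule turns an inclusion in the extension into a relation of the ground.

\begin{lemma}\label{lem:cover}
  For every locale $Y$ and set $S$ there is a surjection $B \to Y$ such that
  the topos of sheaves on $B$ is Boolean and $S$ is countable in it.
\end{lemma}

\begin{proof}
  The locale of surjections from $\mathbb{N}$ onto $S+1$ maps to $1$ by an
  open surjection~\cite[V.3]{JT}. So its product with $Y$ covers $Y$, and
  makes $S$ countable. Inside this extension take the product, over all truth
  values $p$, of the complete Boolean algebras $\{q : ((q \to p) \to p) =
  q\}$. It is the frame of a Boolean locale covering $1$;
  see~\cite[A4.5]{Elephant}.
\end{proof}

We call an extension \emph{classical} if it is Boolean and the ground frames
of the locally compact locales under discussion, and of their finite products,
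are countable in it. By Lemma~\ref{lem:cover}, a geometric statement about
ground data is true as soon as it holds in all classical extensions. Applying
the lemma to $Y = U$ and its generic point, we also see that $U \leq V$ as
soon as, in all classical extensions, every point of $U$ lies in $V$.

The following is a form of the completeness theorem in~\cite{FG}. We recall
the proof because a classical extension need not satisfy choice.

\begin{lemma}\label{lem:spatial}
  In a classical extension a locally compact locale under discussion is
  spatial and has a dense sequence of points.
\end{lemma}

\begin{proof}
  Suppose that $W \not\subseteq W'$. Let $U_0$ be the first ground open with
  $U_0 \Subset W$ and $U_0 \not\subseteq W'$. List all relations $V \leq V_1
  \vee V_2$, each infinitely often. Let $U_{k+1}$ be the first ground open
  such that $U_{k+1} \ll U_k$ and $U_{k+1} \not\subseteq W'$, and such that,
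  if $U_k \leq V$ for the $k$th relation, then $U_{k+1} \leq V_1$ or $U_{k+1}
  \leq V_2$. The opens containing some $U_k$ form a completely prime filter.
  This is a point of $W$ outside $W'$. Taking $W'$ empty gives a definite
  point in each nonempty ground open.
\end{proof}

Thus a locally compact localic group becomes a second countable locally
compact topological group. It is $T_0$, hence regular and Hausdorff. If $U
\Subset W$, then the closure $\overline U$ is a compact subset of $W$, and
every compact subset of $W$ lies in some $U \Subset W$.

\section{Approximate characters}\label{sec:approx}

This section will be used only in classical extensions, so we argue with
excluded middle but without choice. Throughout, $G$ is a second countable
locally compact Hausdorff group with a dense sequence. A \emph{character} is a
continuous homomorphism to $\T$. The arguments are variations on those of
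Bogolyubov and F{\o}lner~\cite{Folner}, whose use in duality theory is due to
Prodanov; see~\cite{DPS}. What we need from them is a bound which does not
depend on $G$.

\subsection{Almost invariant weights}

We write $kA$ for the sum of $k$ copies of a set $A$, and $e(t)$ for
$\exp(2\pi i t)$. Recall that $4|t| \leq |e(t)-1| \leq 2\pi|t|$. A
\emph{weight} on $B$ is a probability distribution whose support is a finite
subset of $B$. Translation is denoted by $\tau_a\rho(x) := \rho(x-a)$.

\begin{definition}
  We write $A \prec_\eta B$ if for every finite $A_0 \subseteq A$ there is a
  weight $\rho$ on $B$ with $\|\rho - \tau_a\rho\|_1 \leq \eta$ for all $a \in
  A_0$. A set $A$ is a \emph{$d$-approximate subgroup} if $0 \in A = -A$ and
  $2A$ is covered by at most $d$ translates of $A$.
\end{definition}

\begin{lemma}\label{lem:folner}
  Let $0 < \eta \leq 1$, and let $A$ and $B$ contain $0$. If $B + NA$ is
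  covered by $c$ translates of $B$ and $(1+\eta/5)^N > 2c$, then $A \prec_\eta
  B + NA$.
\end{lemma}

\begin{proof}
  Put $\theta := 1+\eta/5$, and let $F$ consist of the $c$ translations. Given
  $A_0$, let $\ell$ be the word length on the subgroup generated by $\pm(F
  \cup A_0)$. Put $\mu := \theta^{-\ell}$ on this subgroup and $\mu := 0$
  elsewhere. Then $\mu$ is summable, because balls grow polynomially, and
  translation by a generator multiplies it by at most $\theta$.

  Put $B_k := B + kA$. As $\mu(B_N) \leq 2c\mu(B_0)$ and $\mu(B_0)>0$, we have
  $\mu(B_{k+1}) \leq \theta\mu(B_k)$ for some $k<N$. Let $\rho := \mu
  1_{B_k}/\mu(B_k)$. For $a \in A_0$ both $\rho$ and $\tau_a\rho$ are bounded
  by $\theta\mu 1_{B_{k+1}}/\mu(B_k)$, which has mass at most $\theta^2$. So
  $\|\rho-\tau_a\rho\|_1 \leq 2(\theta^2-1) < \eta$. Now cut $\rho$ down to a
  large finite set and normalize it.
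\end{proof}

\begin{corollary}\label{cor:folner}
  Let $0 < \eta \leq 1$ be rational.
  \begin{enumerate}[1.]
    \item One can compute $N(d,\eta) \geq 1$ such that $A \prec_\eta
    N(d,\eta)A$ for every $d$-approximate subgroup $A$. Moreover, $kA$ is a
    $(2k)^d$-approximate subgroup.
    \item For every neighbourhood $V$ of $0$ there is a neighbourhood $A$ of
    $0$ with $A \prec_\eta V$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  If $2A \subseteq F + A$, then $(k+1)A \subseteq kF + A$, and $kF$ has at
  most $(k+1)^d$ elements. So we can take $B = A$ in the lemma, with the least
  $N$ such that $(1+\eta/5)^N > 2(N+1)^d$. For the second part take a compact
  neighbourhood $B$ with $2B \subseteq V$. Cover $2B$ by $c$ translates of
  $B$, choose $N$ as in the lemma, and choose $A$ with $NA \subseteq B$.
\end{proof}

\begin{lemma}\label{lem:mean}
  Let $\rho$ be a weight with $\|\rho-\tau_a\rho\|_1 \leq \eps$. Let $\psi$ be
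  a $\T$-valued function with $|\psi(a)+\psi(b)-\psi(a+b)| \leq \delta$ for $b
  \in \supp\rho$. If $u := \sum_b \rho(b)e(\psi(b))$ has modulus at least
  $1/2$, then $|\psi(a)| \leq \eps/2 + \pi\delta$.
\end{lemma}

\begin{proof}
  The number $e(\psi(a))u$ is within $2\pi\delta$ of $\sum_b
  \rho(b)e(\psi(a+b))$, which is within $\eps$ of $u$. Hence $4|\psi(a)| \leq
  2(\eps+2\pi\delta)$.
\end{proof}

\subsection{Construction of characters}

Let $H$ be a finitely generated group, $S \subseteq H$ a finite set, and $g$ a
finitely supported complex function on $H$ with $\sum|g|^2=1$. There is a
weight $\nu$ on $\Hom(H,\T)$ such that
\begin{equation}\label{eq:parseval}
  \sum_\chi \nu(\chi)e(\chi(b)) = \sum_x g(x+b)\overline{g(x)} \qquad (b \in
  S).
\end{equation}
This is Parseval's identity in a finite quotient of $H$ into which the union
of $\supp g$ and $S + \supp g$ injects. Also, for a weight $\sigma$,
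\begin{equation}\label{eq:overlap}
  \sum_x \sqrt{\sigma(x+b)\sigma(x)} \geq \sum_x \min(\sigma(x+b),\sigma(x)) =
  1 - \tfrac12\|\sigma-\tau_b\sigma\|_1 .
\end{equation}

\begin{proposition}\label{prop:approx}
  Given $d$ and a rational $0<\eps \leq 1/5$, one can compute $n = n(d,\eps)$
  with the following property. Let $A$ be an open $d$-approximate subgroup of
  $G$. Let $\Phi \subseteq G \times \T$ be a symmetric open neighbourhood of
  $0$ whose projection contains $A$. Suppose that $|t| \leq \eps/10$ whenever
  $(0,t) \in n\Phi$. Then there is a character $\chi$ such that $|\chi(x)-s|
  \leq \eps$ for all $(x,s) \in \Phi$ with $x \in A$.
\end{proposition}

\begin{proof}
  Put $N_1 := N(d,\eps)$, $N_2 := N((2N_1)^d,1/8)$, $M := N_1N_2+1$, $n := 3M$
  and $\delta := \eps/10$. With $B := N_1A$ and $C := N_2B$ we have $A
  \prec_\eps B \prec_{1/8} C$.

  Fix a finite $A_0 \subseteq A$. Take a weight $\rho$ on $B$ for $A_0$, and a
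  weight $\sigma$ on $C$ for $\supp\rho$. The finite set
  \[ S := A_0 \cup \supp\rho \cup (A_0+\supp\rho) \cup \supp\sigma \]
  lies in $MA$. For $x \in S$ choose $\varphi(x)$ with $(x,\varphi(x)) \in
  M\Phi$. By hypothesis $|\varphi(x)+\varphi(y)-\varphi(x+y)| \leq \delta$
  when $x$, $y$, $x+y$ are in $S$. Similarly $|\varphi(x)-s| \leq \delta$ when
  $x \in S$ and $(x,s) \in \Phi$.

  Let $H$ be any finitely generated subgroup containing $S$.
  Apply~\eqref{eq:parseval} to $g := \sqrt\sigma\, e(\varphi)$, and put
  $u(\chi) := \sum_b \rho(b)e(\chi(b)-\varphi(b))$. By~\eqref{eq:overlap},
  \[ \sum_\chi \nu(\chi) \re u(\chi) \geq \tfrac{15}{16}\cos 2\pi\delta >
     \tfrac12 . \]
  So $|u(\chi)| \geq 1/2$ for some $\chi : H \to \T$. We apply
  Lemma~\ref{lem:mean} to $\chi-\varphi$, and find that
  \[ |\chi(x)-s| \leq \eps/2 + (\pi+1)\delta \leq \eps \qquad (x \in A_0,\
     (x,s) \in \Phi). \]

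  Now let $D$ be a countable dense subgroup. On the compact space $\T^D$
  consider the closed conditions which express additivity at a pair of
  elements, or the last inequality at an element of $A \cap D$. We have shown
  that any finitely many of them can be met. So a homomorphism $\chi : D \to
  \T$ meets them all. There is a neighbourhood $V \subseteq A$ of $0$ with $V
  \times \{0\} \subseteq \Phi$, and $|\chi| \leq 1/5$ on $V \cap D$. If
  $x,2x,\ldots,2^kx$ are in $V \cap D$, it follows that $|\chi(x)| \leq
  2^{-k}$. So $\chi$ is continuous, and extends to a character of $G$. The
  inequality extends by density to the open set $\Phi \cap (A \times \T)$.
\end{proof}

The next two propositions are classical. We prove them to make sure that no
choice is involved.

\begin{proposition}\label{prop:separate}
  If $\Gamma$ is a closed subgroup of $G$ and $y \notin \Gamma$, then some
  character vanishes on $\Gamma$ but not at $y$.
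\end{proposition}

\begin{proof}
  Passing to $G/\Gamma$ we may assume that $\Gamma = 0$. By
  Corollary~\ref{cor:folner} there are neighbourhoods $A \prec_{1/5} B
  \prec_{1/8} C$ of $0$ with $y \notin C-C$. Repeat the previous proof with
  $\varphi = 0$, and with $y$ added to $S$ and to $D$. The mean of $\re u$ is
  at least $15/16$, so $\re u < 1/2$ has probability at most $1/8$. The mean
  of $e(\chi(y))$ is $0$, so $|\chi(y)| < 1/6$ has probability at most $2/3$.
  Hence some $\chi$ satisfies $|\chi(y)| \geq 1/6$ and, by
  Lemma~\ref{lem:mean}, $|\chi| \leq 1/10$ on $A_0$. Compactness of $\T^D$
  gives a character with $|\chi(y)| \geq 1/6$, as before.
\end{proof}

\begin{proposition}\label{prop:evaluate}
  Let $\xi$ be a homomorphism from the group of characters of $G$ to $\T$.
  Suppose there are a compact set $K$ and $\eps>0$ such that $|\xi(\chi)|<1/6$
  whenever $|\chi| \leq \eps$ on $K$. Then $\xi$ is evaluation at a point.
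\end{proposition}

\begin{proof}
  We may assume that $\eps \leq 1$ is rational and that $K$ is a symmetric
  neighbourhood of $0$, hence an approximate subgroup.
  Corollary~\ref{cor:folner} gives compact sets with $K \prec_\eps B
  \prec_{1/8} C$. Let $p = (\chi_1,\ldots,\chi_m) : G \to \T^m$ be a list of
  characters, and $y := (\xi(\chi_1),\ldots,\xi(\chi_m))$. As $C-C$ is
  compact, it suffices to show that $y \in p(C-C)$.

  Suppose not. Take a continuous probability density $w$ on $\T^m$ with $y
  \notin p(C-C) + \supp w - \supp w$. Take a finite $B_0 \subseteq B$ such
  that each $b \in B$ has some $b_0 \in B_0$ with $\|w - \tau_{p(b-b_0)}w\|_1
  \leq 1/8$. Let $\sigma$ be a weight on $C$ for $B_0$, and $h := \sum_x
  \sigma(x)\tau_{p(x)}w$. Then $\|h-\tau_{p(b)}h\|_1 \leq 1/4$ for all $b \in
  B$. Let $\nu(k)$, for $k \in \Z^m$, be the squared moduli of the Fourier
  coefficients of $\sqrt h$. By Parseval's identity $\nu$ is a probability
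  distribution, and
  \[ \sum_k \nu(k)e(k \cdot z) = \int \sqrt{h(x+z)h(x)}\,dx . \]
  This is $0$ for $z=y$. As in~\eqref{eq:overlap}, it is at least $7/8$ for $z
  \in p(B)$.

  Choose a finite $Z \subseteq \Z^m$ with $\nu(Z) > 11/12$. Choose a finite
  $A_0 \subseteq K$ such that each $x \in K$ has some $a \in A_0$ with $|k
  \cdot p(x-a)| \leq \eps/2$ for all $k \in Z$. Let $\rho$ be a weight on $B$
  for $A_0$, and $u(k) := \sum_b \rho(b)e(k \cdot p(b))$. The event $\re u <
  1/2$ has probability at most $1/4$, and the event $|k \cdot y|<1/6$ has
  probability at most $2/3$. So some $k \in Z$ avoids both. By
  Lemma~\ref{lem:mean} the character $\chi := k \cdot p$ is bounded by
  $\eps/2$ on $A_0$, hence by $\eps$ on $K$. But $|\xi(\chi)| = |k \cdot y|
  \geq 1/6$, a contradiction.
\end{proof}

\section{The dual group}

We return to the ground. From now on $G$ is a locally compact localic group.

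\subsection{General definitions}

\begin{definition}
  The \emph{dual} $\widehat G$ is the subgroup of $\T^G$ which is the
  equalizer of the two maps to $\T^{G \times G}$ given by $\chi(x+y)$ and
  $\chi(x)+\chi(y)$.
\end{definition}

Its points in an extension are the homomorphisms $G \to \T$ of that extension.
In a classical extension they are the characters of Section~\ref{sec:approx}.
A point $\chi$ determines the open complement of its graph,
\[ E_\chi := \{(x,t) : \chi(x) \apart t\} . \]
For $Q \in \Op(G \times \T)$ we let $[Q]$ be the open of $\widehat G$ defined
by $Q \Subset E_\chi$.

\begin{lemma}\label{lem:base}
  The opens $[Q]$ form a base of $\widehat G$.
\end{lemma}

\begin{proof}
  The map $\T \to \Sier^\T$ which sends $t$ to $W_t := \{s : s \apart t\}$ is
  an embedding. Indeed, $t$ lies in an open $I$ if and only if $\T \Subset I
  \cup W_t$, because $\T$ is compact and regular. Embeddings of locales are
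  equalizers, so the right adjoint $(-)^G$ preserves them. Hence $\chi \mapsto
  E_\chi$ embeds $\widehat G$ in $\Sier^{G \times \T}$, and we can apply
  Proposition~\ref{prop:hyland}.
\end{proof}

In a classical extension, if $\chi \in [Q]$, then $\overline Q$ is compact and
misses the graph of $\chi$. If $Q \ll Q_1$ and $Q_1$ misses the graph, then
$\chi \in [Q]$.

\subsection{Closed subgroups}

When $G$ is not overt, the usual Arzel\`a--Ascoli argument does not apply to
$\widehat G$. A limit of characters may be defined on a subgroup only, and has
to be extended. We therefore use the compactness of the space of closed
subgroups, which goes back to Chabauty; see~\cite{Cornulier} for its relation
with the classical duality. We need it in the following finitary form.

Let $P$ be a locally compact group. For opens $U_1,U_2,U$ we write $U_1 - U_2
\leq U$ if subtraction maps $U_1 \times U_2$ into $U$, and similarly for sums.
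Let $L(P)$ be the distributive lattice with a generator $m(U)$ for each open
$U$, to be read as `the subgroup misses $U$', and with relations
\begin{enumerate}[1.]
  \item $m(\emptyset)=1$, and $m(U_1) \wedge m(U_2) \leq m(U)$ if $U \leq U_1
  \vee U_2$;
  \item $m(U) = 0$ if $0 \in U$;
  \item $m(U) \leq m(U_1) \vee m(U_2)$ if $U_1 - U_2 \leq U$.
\end{enumerate}
For a finite set $\mathcal R$ of opens we write $Q \vdash \mathcal R$ if $m(Q)
\leq \bigvee_{R \in \mathcal R} m(R)$. Presentations of lattices are preserved
by passing to an extension.

\begin{lemma}\label{lem:subgroups}
  The following hold in a classical extension.
  \begin{enumerate}[1.]
    \item If $Q \vdash \mathcal R$, then a subgroup which misses $Q$ misses
    some member of $\mathcal R$.
    \item Let $\mathcal Q$ and $\mathcal R$ be sets of ground opens, with
    $\mathcal Q$ directed. Suppose that for each closed subgroup $\Gamma$
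    missing all members of $\mathcal Q$ there is $R \in \mathcal R$ with $R
    \Subset P \setminus \Gamma$. Then $Q \vdash \mathcal R_0$ for some $Q \in
    \mathcal Q$ and some finite $\mathcal R_0 \subseteq \mathcal R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first part holds because the intended reading satisfies the relations.

  Suppose that the conclusion of the second part fails. The lattice $L(P)$ is
  countable. So, without choice, it has a prime filter which contains $m(Q)$
  for all $Q \in \mathcal Q$ and does not contain $m(R)$ for any $R \in
  \mathcal R$. Let $\mathcal M$ be the set of $U$ such that $m(U)$ is in the
  filter. It is an ideal by relation~1. Put $\Gamma := P \setminus \bigcup
  \mathcal M$. By relation~2 we have $0 \in \Gamma$. If $p_1 - p_2 \in U \in
  \mathcal M$, there are ground opens $U_i \ni p_i$ with $U_1-U_2 \leq U$. By
  relation~3 one of them is in $\mathcal M$. So $\Gamma$ is a closed subgroup,
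  and it misses all members of $\mathcal Q$. Hence $R \Subset \bigcup \mathcal
  M$ for some $R \in \mathcal R$. Then $R \ll U$ for some $U \in \mathcal M$,
  and so $R \in \mathcal M$, a contradiction.
\end{proof}

Now take $P = G \times \T$. For an open $U$ of $\widehat G$ we write $Q \Vdash
U$ if $Q \vdash \mathcal R$ for a finite $\mathcal R$, each member $R$ of
which has some $R_0 \ll R$ with $[R_0] \leq U$.

\begin{corollary}\label{cor:force}
  The following hold in a classical extension.
  \begin{enumerate}[1.]
    \item If $Q \Vdash U$, then a character whose graph misses $Q$ lies in
    $U$.
    \item Let $\mathcal Q$ and $\mathcal U$ be directed sets of ground opens
    of $G \times \T$ and $\widehat G$. Suppose that each closed subgroup
    missing all members of $\mathcal Q$ is contained in the graph of a
    character in $\bigcup\mathcal U$. Then $Q \Vdash U$ for some $Q \in
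    \mathcal Q$ and $U \in \mathcal U$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The first part is immediate. For the second let $\mathcal R$ consist of the
  $R$ for which there are $R_0 \ll R$ and $U \in \mathcal U$ with $[R_0] \leq
  U$. Suppose that $\Gamma$ lies in the graph of $\chi \in U \in \mathcal U$.
  Then $\chi \in [R_0] \leq U$ for some $R_0$, and $R_0 \ll R \Subset E_\chi
  \subseteq P \setminus \Gamma$ for some $R$. So Lemma~\ref{lem:subgroups}
  applies.
\end{proof}

\subsection{Local compactness}

We express the hypotheses of Proposition~\ref{prop:approx} by finitely many
relations in the ground. Put $J_r := \{t \in \T : |t|>r\}$. For opens $\Phi$
of $G \times \T$ and $J$ of $\T$ put
\[ \Phi^J := \{(x,t) : (x,t-s) \in \Phi \text{ for some } s \in J\}. \]
Since $\T$ is overt, this is an open whose formation commutes with extensions.

\begin{definition}
  Let $0<\eps \leq 1/5$ be rational. For opens $Q',Q$ of $G \times \T$ we
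  write $Q' \cert_{\eps,n} Q$ if there are opens $A,C_1,\ldots,C_d$ of $G$ and
  $\Phi$ of $G \times \T$ such that $n = n(3d,\eps)$ and
  \begin{enumerate}[(a)]
    \item $A$ and $\Phi$ are symmetric and contain $0$;
    \item $A + A \leq C_1 \vee \ldots \vee C_d$, and $C_j - C_j \leq A$ for
    all $j$;
    \item $A \times \T \leq \Phi^{\T}$;
    \item $Q \ll (A \times \T) \wedge \Phi^{J_\eps}$;
    \item the map $(p_1,\ldots,p_n,t) \mapsto p_1+\cdots+p_n+(0,t)$ sends
    $\Phi^n \times J_{\eps/10}$ into $Q'$.
  \end{enumerate}
  We write $Q' \cert Q$ if this holds for some $\eps$ and $n$.
\end{definition}

We do not ask that $\Phi$ be approximately single-valued. That condition would
not descend to the ground when $G$ is not Hausdorff. It will follow, in each
classical extension, from the presence of a subgroup which misses $Q'$.

\begin{lemma}\label{lem:exists}
  In a classical extension let $\chi \in [Q]$. For all sufficiently small
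  rational $\eps>0$ there are $n$ and $Q'$ such that $Q' \cert_{\eps,n} Q$ and
  $\chi \in [Q']$.
\end{lemma}

\begin{proof}
  Take $Q \ll Q_1 \Subset E_\chi$. For small $\eps$ we have $|t-\chi(x)|>\eps$
  on $Q_1$. Choose ground opens $A \ll A' \Subset G$ such that $A$ is
  symmetric, $0 \in A$ and $Q_1 \subseteq A \times \T$. Each point of $G$ lies
  in ground opens $C \ll C'$ with $C'-C' \subseteq A$. Finitely many such $C$,
  say $C_1,\ldots,C_d$, cover the compact set $\overline{A'}+\overline{A'}$.
  Now (b) follows from~\eqref{eq:reflect}, applied in $G \times G$.

  Put $n := n(3d,\eps)$. The graph of $\chi$ over $\overline{A'}$ is a compact
  subset of the symmetric open set
  \[ \Theta := \{(x,t) : |t-\chi(x)| < \eps/(40n)\}. \]
  Choose ground opens $\Phi \ll \Phi' \Subset \Theta$ such that $\Phi$ is
  symmetric and contains this compact set. Then (a) holds. Also $A' \times \T
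  \subseteq \Phi^\T$ and $Q_1 \subseteq (A \times \T) \cap \Phi^{J_\eps}$,
  which give (c) and (d) by~\eqref{eq:reflect}.

  Finally, the compact set $n\overline{\Phi'} + (\{0\} \times
  \overline{J_{\eps/20}})$ misses the graph of $\chi$. So it lies in a ground
  open $Q' \Subset E_\chi$. Since $\Phi^n \times J_{\eps/10} \ll \Phi'^n
  \times J_{\eps/20}$, one more application of~\eqref{eq:reflect} gives (e).
\end{proof}

\begin{lemma}\label{lem:extend}
  Let $Q' \cert_{\eps,n} Q$. In a classical extension let $\Gamma \subseteq G
  \times \T$ be a subgroup, or a set of the form $\{0,p,-p\}$. If $n\Gamma$
  misses $Q'$, then there is $\chi \in [Q]$ such that $|\chi(x)-s| \leq \eps$
  for all $(x,s) \in \Gamma$. If $\Gamma$ is a subgroup, it is contained in
  the graph of $\chi$.
\end{lemma}

\begin{proof}
  By (b), each nonempty $C_j$ lies in a translate of $A$, so $A$ is a
  $d$-approximate subgroup. The projection $\Lambda$ of $\Gamma$ to $G$ is a
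  $3$-approximate subgroup. Hence $A^* := A+\Lambda$ is an open
  $3d$-approximate subgroup. The set $\Phi^* := \Phi+\Gamma$ is a symmetric
  open neighbourhood of $0$, and its projection contains $A^*$ by (c). If
  $(0,t) \in n\Phi^*$, then $n\Phi + (0,t)$ meets $n\Gamma$, and so $|t| \leq
  \eps/10$ by (e).

  Proposition~\ref{prop:approx} gives a character $\chi$ with $|\chi(x)-s|
  \leq \eps$ on $\Phi^* \cap (A^* \times \T)$. This set contains $\Gamma$ and
  $\Phi \cap (A \times \T)$. So the graph of $\chi$ misses $(A \times \T) \cap
  \Phi^{J_\eps}$, and $\chi \in [Q]$ by (d). If $\Gamma$ is a subgroup, then
  the values $\chi(x)-s$ on $\Gamma$ form a subgroup of $\T$ bounded by $1/5$.
  Such a subgroup is trivial.
\end{proof}

\begin{theorem}\label{thm:lc}
  The dual of a locally compact localic abelian group is locally compact.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:exists} each $[Q]$ is covered by the $[Q']$ with $Q' \cert
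  Q$. So it suffices to show that $Q' \cert Q$ implies $[Q'] \ll [Q]$. Let
  $\mathcal U$ be a directed cover of $[Q]$. In a classical extension,
  Lemma~\ref{lem:extend} shows that the second part of
  Corollary~\ref{cor:force} applies to $\{Q'\}$ and $\mathcal U$. So $Q'
  \Vdash U$ for some $U \in \mathcal U$. This conclusion is geometric, and
  therefore holds in the ground. The first part of the corollary now gives
  $[Q'] \leq U$.
\end{proof}

\subsection{Pontryagin duality}

By Theorem~\ref{thm:lc} we can form the dual of $\widehat G$. The evaluation
pairing gives a natural homomorphism $\ev$ from $G$ to this double dual.

\begin{theorem}\label{thm:duality}
  For every locally compact localic abelian group $G$, the homomorphism $\ev :
  G \to \widehat{\widehat G}$ is an isomorphism. Hence $G \mapsto \widehat G$
  is an equivalence between the category of these groups and its opposite.
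\end{theorem}

\begin{proof}
  We first show that $\ev^{-1}$ is injective on opens. It suffices to prove
  that, in a classical extension, each point $\xi$ of the double dual is an
  evaluation. By continuity there is $[Q] \ni 0$ on which $|\xi|<1/6$. Take $Q
  \ll Q_1 \Subset E_0$. Then $Q_1 \subseteq K \times J_\eps$ for some compact
  $K$ and $\eps>0$, so every character bounded by $\eps$ on $K$ is in $[Q]$.
  By Proposition~\ref{prop:evaluate}, $\xi$ agrees on points with some
  $\ev(x)$. As $\widehat G$ is spatial in the extension, $\xi = \ev(x)$.

  It remains to show that each open $V$ of $G$ is a join of opens of the form
  $\ev^{-1}W$. By a \emph{test} we mean a tuple $\alpha =
  (Q,Q',\eps,n,I,r)$, where $Q' \cert_{\eps,n} Q$, $I$ is an open arc of $\T$
  with rational endpoints, and $r \in \mathbb{Q}/\Z$ is the centre of a closed
  arc of radius $\eps$ contained in $I$. A test determines opens of the double
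  dual and of $G \times \Z$, namely
  \[ W_\alpha := [\,[Q] \times I\,], \qquad R_\alpha := \{(x,k) : |k| \leq n,\
     (x,kr) \in Q'\}. \]
  Note that $\xi(\chi) \notin I$ whenever $\xi \in W_\alpha$ and $\chi \in
  [Q]$. We claim that, for finitely many tests $\alpha_1,\ldots,\alpha_l$,
  \begin{equation}\label{eq:tests}
    V \times \{1\} \vdash \{R_{\alpha_1},\ldots,R_{\alpha_l}\}
    \quad\text{implies}\quad \ev^{-1}(W_{\alpha_1} \wedge \ldots \wedge
    W_{\alpha_l}) \leq V .
  \end{equation}
  Indeed, let $y \notin V$ in a classical extension. The subgroup generated by
  $(y,1)$ misses $V \times \{1\}$. By Lemma~\ref{lem:subgroups} it misses
  $R_\alpha$ for one of the tests. This says that $n\{0,\pm(y,r)\}$ misses
  $Q'$. Lemma~\ref{lem:extend} gives $\chi \in [Q]$ with $|\chi(y)-r| \leq
  \eps$. So $\chi(y) \in I$, and $\ev(y) \notin W_\alpha$. This
  proves~\eqref{eq:tests}.

  Now let $x_0 \in V$ in a classical extension, and let $\Gamma$ be a closed
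  subgroup of $G \times \Z$ which misses $V \times \{1\}$. We look for a test
  $\alpha$ with $\ev(x_0) \in W_\alpha$ and $R_\alpha \Subset (G \times \Z)
  \setminus \Gamma$. As $(x_0,1) \notin \Gamma$,
  Proposition~\ref{prop:separate} gives a character $\chi$ of $G$ and $t \in
  \T$ such that
  \[ \chi(x) = kt \text{ for all } (x,k) \in \Gamma, \qquad \chi(x_0) \neq t.
  \]
  So $(\chi,t) \in E_{\ev(x_0)}$, and there is a basic open $[Q] \times I
  \Subset E_{\ev(x_0)}$ containing $(\chi,t)$. By Lemma~\ref{lem:exists} there
  is $Q' \cert_{\eps,n} Q$ with $\chi \in [Q']$, where $\eps$ is so small that
  the closed arc of radius $2\eps$ around $t$ lies in $I$. Take $Q' \ll Q''
  \Subset E_\chi$. On $Q''$ the quantity $|s-\chi(x)|$ has a positive lower
  bound. So we can choose a rational $r$ within $\eps$ of $t$ such that
  $(x,kr) \notin Q''$ whenever $(x,k) \in \Gamma$ and $|k| \leq n$.

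  This defines a test $\alpha$ with $\ev(x_0) \in W_\alpha$. Let $R''$ be
  defined like $R_\alpha$, with $Q''$ in place of $Q'$. It misses $\Gamma$.
  The maps $x \mapsto (x,kr)$ are closed embeddings, so $R_\alpha \ll R''$.
  Hence $R_\alpha \Subset (G \times \Z) \setminus \Gamma$, as required.

  Lemma~\ref{lem:subgroups} now provides finitely many tests which satisfy the
  hypothesis of~\eqref{eq:tests} and have $\ev(x_0) \in W_{\alpha_i}$ for all
  $i$. So $x_0$ lies in a ground open $\ev^{-1}W \leq V$. These opens
  therefore cover $V$.
\end{proof}

\section{Compact and overt groups}

\subsection{Proper and open homomorphisms}

The following theorem is well known for topological groups. Constructively it
says more, since the maps $G \to 1$ and $1 \to G$ are no longer automatically
open and proper respectively.

\begin{theorem}\label{thm:proper}
  A homomorphism $f : G \to H$ of locally compact localic abelian groups is
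  proper if and only if $\hat f$ is open. It is open if and only if $\hat f$
  is proper.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:duality} it suffices to prove the two `only if' parts.
  We also write $f$ for $f \times 1 : G \times \T \to H \times \T$.

  Let $f$ be proper. For an open $Q$ of $H \times \T$ let $V$ be the join of
  the $[f^{-1}Q']$ with $Q' \cert Q$. We claim that in a classical extension
  the points of $V$ are exactly the $\chi f$ with $\chi \in [Q]$. Given $\chi
  \in [Q]$, Lemma~\ref{lem:exists} provides $Q' \cert Q$ with $Q' \ll Q''
  \Subset E_\chi$. Then $f^{-1}Q' \ll f^{-1}Q'' \subseteq E_{\chi f}$, so
  $\chi f \in V$. Conversely, let $\psi \in [f^{-1}Q']$. The image under $f$
  of the graph of $\psi$ is a subgroup which misses $Q'$. By
  Lemma~\ref{lem:extend} it lies in the graph of some $\chi \in [Q]$, and then
  $\psi = \chi f$. From the claim we obtain, for all opens $V_1,V_2$ of
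  $\widehat G$,
  \[ [Q] \wedge \hat f^{-1}V_1 \leq \hat f^{-1}V_2 \quad\text{if and only
     if}\quad V \wedge V_1 \leq V_2 . \]
  Since the $[Q]$ form a base, $\hat f$ is open.

  Let $f$ be open, and let $\mathcal U$ be a directed set of opens of
  $\widehat H$. In a classical extension let $\psi$ be a character of $G$ such
  that all $\chi$ with $\chi f = \psi$ lie in $\bigcup\mathcal U$. We claim
  that $\psi \in \hat f_*U$ for some $U \in \mathcal U$.

  Put $\mathcal Q := \{f_!Q : \psi \in [Q]\}$, and let $\Gamma$ be a closed
  subgroup of $H \times \T$ missing all its members. Then $(f(x),s) \in
  \Gamma$ implies $s = \psi(x)$. So the sum of $\Gamma$ and the image of the
  graph of $\psi$ meets $\{0\} \times \T$ trivially. It is the graph of a
  homomorphism on a subgroup containing the open subgroup $f(G)$. This
  homomorphism is continuous because $f$ is open. We extend it to $H$ by
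  adjoining the terms of a dense sequence one at a time, taking as each new
  value the least possible one in $[0,1)$. We obtain a character $\chi$ with
  $\chi f = \psi$ whose graph contains $\Gamma$.

  By Corollary~\ref{cor:force} there are $Q$ and $U \in \mathcal U$ with $\psi
  \in [Q]$ and $f_!Q \Vdash U$. In any classical extension, $\chi f \in [Q]$
  implies that the graph of $\chi$ misses $f_!Q$. So $\hat f^{-1}[Q] \leq U$,
  and $\psi \in [Q] \leq \hat f_*U$. This proves the claim.

  Applying the claim to the points of $\hat f_*\bigvee\mathcal U$ shows that
  $\hat f_*$ preserves directed joins. Applying it to the points of $\hat
  f_*(U \vee \hat f^{-1}V)$ outside $V$, with $\mathcal U = \{U\}$, shows that
  this open is below $\hat f_*U \vee V$. The opposite inequality always holds.
\end{proof}

The dual of $G \to 1$ is the unit $1 \to \widehat G$. The unit of a group is
open, or closed, exactly when the diagonal is. So we obtain the following.

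\begin{corollary}\label{cor:table}
  A locally compact localic abelian group has a property in one column if and
  only if its dual has the property in the other.
  \begin{center}
    \begin{tabular}{lcl}
      compact & $\Leftrightarrow$ & open unit\\
      overt & $\Leftrightarrow$ & Hausdorff\\
      compact Hausdorff & $\Leftrightarrow$ & discrete\\
      compact overt Hausdorff & $\Leftrightarrow$ & discrete with decidable
      equality
    \end{tabular}
  \end{center}
\end{corollary}

The formal symmetry between compact and overt, and between Hausdorff and
discrete, is a theme of Taylor's abstract Stone duality~\cite{Taylor}; see
also~\cite{Manuell}. We do not claim as ours the expectation that Pontryagin
duality should reflect it. The corollary proves that it does.

\begin{corollary}\label{cor:closed}
  If $G$ is a closed subgroup of a locally compact localic abelian group $H$,
  then restriction $\widehat H \to \widehat G$ is an open surjection.
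\end{corollary}

\begin{proof}
  It is open by Theorem~\ref{thm:proper}. In a classical extension its image
  is an open, hence closed, subgroup. If this subgroup were not everything,
  Proposition~\ref{prop:separate} and Theorem~\ref{thm:duality} would give a
  point $x \neq 0$ of $G$ at which all characters of $H$ vanish. This
  contradicts Proposition~\ref{prop:separate}.
\end{proof}

\begin{example}\label{ex:two}
  For a proposition $p$ let $K_p$ be the closed subgroup of $\Z/2$ which is
  the complement of the open $\{1 : p\}$. It is compact and Hausdorff. Its
  dual is the quotient of $\Z/2$ in which $0=1$ if and only if $p$ holds. So
  $K_p$ is overt only if $p$ is decidable. A normalized Haar integral on $K_p$
  would give the indicator function of $1$ the value $0$ if $p$, and $1/2$ if
  $\neg p$. It would therefore decide between $\neg p$ and $\neg\neg p$.
\end{example}

\subsection{Bundles of groups}

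Let $B$ be any locale. The locally compact locales in the topos of sheaves on
$B$ are the maps $X \to B$ which are exponentiable over $B$. They include all
local homeomorphisms, all proper separated maps and, if $B$ is Hausdorff, all
maps whose domain is locally compact. Theorem~\ref{thm:duality} says that the
category of exponentiable bundles of abelian groups over $B$ is self-dual. By
Corollary~\ref{cor:table}, open bundles correspond to separated ones, and
arbitrary sheaves of abelian groups correspond to proper separated bundles.

The closest earlier results that we know are of this form, and are proved
classically. Muhly, Renault and Williams~\cite{MRW} constructed the dual of a
second countable locally compact Hausdorff bundle with a Haar system, and
Goehle~\cite{Goehle} proved duality for such bundles. Like Bishop's theorem,
this concerns the overt Hausdorff case. Anglewitz, Hermle and
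Kreidler~\cite{AHK} use the duality between Hausdorff \'etale bundles and open
proper Hausdorff bundles, which is the last line of our table. The third line,
for profinite modules over a profinite base, is studied
in~\cite{Wilkes}\cite{Tang}. We know of no earlier theorem, even with
classical logic, that covers all exponentiable bundles.

\section{The Bohr compactification}

Coquand and Spitters~\cite{CS} ask whether the Bohr compactification of the
line can be obtained constructively, as Loomis~\cite{Loomis} obtains it, from
the spectrum of an algebra of almost periodic functions. The recent
survey~\cite{Inoue} reports no resolution. The obstacle described in~\cite{CS}
rests on the assertion that compact localic groups are overt.
Example~\ref{ex:two} shows that this assertion is not constructively valid. We
show that the group exists, and that Loomis's construction fails for another
reason.

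\subsection{The universal property}

For a localic abelian group $G$ let $X(G)$ be the \emph{set} of homomorphisms
$G \to \T$, regarded as a discrete group. As in the classical theory we let
$bG$ be its dual; compare~\cite{AHK} for bundles. Evaluation gives a
homomorphism $\beta : G \to bG$.

\begin{theorem}\label{thm:bohr}
  The group $bG$ is compact Hausdorff, and every homomorphism from $G$ to a
  compact Hausdorff abelian group factors uniquely through $\beta$. The group
  $b\R$ is the dual of the discrete group of Dedekind reals. It is overt if
  and only if equality of Dedekind reals is decidable.
\end{theorem}

\begin{proof}
  By Corollary~\ref{cor:table}, $bG$ is compact Hausdorff. If $K$ is compact
  Hausdorff, then $\widehat K$ is discrete and $K$ is its dual. So
  homomorphisms $G \to K$ correspond to biadditive maps $G \times \widehat K
  \to \T$, hence to homomorphisms $\widehat K \to X(G)$, and hence, by
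  Theorem~\ref{thm:duality}, to homomorphisms $bG \to K$. This bijection is
  natural in $K$, and takes $\beta$ to the identity.

  A homomorphism $\chi : \R \to \T$ is bounded by $1/8$ on some interval
  $[-r,r]$ with $r$ rational, and lifts there to an additive real-valued map
  $\tilde\chi$. Put $a := \tilde\chi(r)/r$. Then $\chi(x) = ax$ for rational
  $x$, and so for all $x$ by density. The real $a$ is unique. This identifies
  $X(\R)$, and the last statement follows from Corollary~\ref{cor:table}.
\end{proof}

\subsection{No dense line}

A map $j$ of locales is \emph{dense} if $j^{-1}O = \emptyset$ implies $O =
\emptyset$.

\begin{theorem}\label{thm:dense}
  Let $j : \R \to K$ be a dense homomorphism to a compact Hausdorff localic
  group, not necessarily abelian. Suppose that every homomorphism $\R \to \T$
  extends to a homomorphism $K \to \T$. Then $a \leq 0$ or $a \geq 0$ for
  every real $a$.
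\end{theorem}

\begin{proof}
  Let $\chi_+$ and $\chi_-$ extend $x \mapsto a^+x$ and $x \mapsto a^-x$,
  where $a^\pm := \max(\pm a,0)$. Let $O$ be the open of $K$ on which both are
  apart from $0$. Since $a^+$ and $a^-$ cannot both be strictly positive,
  $j^{-1}O = \emptyset$. So $O = \emptyset$. In a classical extension $K$ is
  then the union of the two kernels. No group is the union of two proper
  subgroups, so one of $\chi_\pm$ vanishes there. As $K \ll K$, it follows
  from~\eqref{eq:reflect} that, in the ground, $|\chi_+|<1/4$ on $K$ or
  $|\chi_-|<1/4$ on $K$. In the first case $a \leq 0$, and in the second $a
  \geq 0$.
\end{proof}

The conclusion fails in sheaves on the real line, and with countable choice it
is equivalent to Bishop's lesser limited principle of omniscience. The line is
dense in the spectrum of any f-algebra of bounded continuous functions on it,
ordered pointwise. So no such spectrum can be shown to be a group with the
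universal property, even for maps to the circle alone. Constructively, the
universal property and density have to be separated.

\section{Conclusion}

Pontryagin duality holds in every topos with a natural numbers object, for the
whole category of locally compact localic abelian groups. The compact overt
Hausdorff groups, which are the pointfree counterpart of Bishop's compact
groups, account only for the duals of discrete groups with decidable equality.
The Bohr compactification of the line is not in general among them, which
explains why it was out of reach of methods based on normable functions.

Two matters are left open. The relations $\cert$ and $\vdash$ are witnessed by
finite data, but we have found the witnesses in an impredicative extension. We
have not carried out the proof in predicative formal topology. Also,
Theorem~\ref{thm:bohr} concerns abelian targets only. A treatment of arbitrary
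compact Hausdorff groups would seem to require a Peter--Weyl theorem for
groups which are not overt, and hence one which does without Haar measure.

\end{document}
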